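\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\intr}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}
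\title{Hereditary inequalities and spectral sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho(z)=\sum c_{mn}z^m\bar z^n$ be a real polynomial and $X=\{\rho\ge0\}$. Consider the Hilbert space operators $T$ with spectrum in $X$ such that
\[
\rho(T^*,T):=\sum c_{mn}T^{*n}T^m\ge0 .
\]
We determine all $\rho$ for which this inequality makes $X$ a complete $K$-spectral set. This happens if and only if it happens for $2\times2$ matrices, and if and only if $\nabla\rho\ne0$ or $\Delta\rho<0$ at each boundary point of $X$. The set $X$ may be unbounded or multiply connected, and may have cusps and acute corners. If the same condition holds at all zeros of $\rho$, the inequality characterizes, up to similarity, the operators that have $X$ as a complete $K$-spectral set.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a Hilbert space $H$, and let $X\subset\C$ be a closed set containing $\sigma(T)$. One says that $X$ is \emph{$K$-spectral} for $T$ if
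\[
\norm{F(T)}\le K\norm F_X,\qquad \norm F_X:=\sup_{z\in X}\norm{F(z)},
\]
for all rational $F$ bounded on $X$. It is \emph{completely $K$-spectral} if this holds for matrix-valued $F$ of all sizes. By Runge's theorem, the estimate extends to functions holomorphic near the closure of $X$ in the Riemann sphere. For compact $X$, theorems of Paulsen and Arveson (see \cite{Pau}) show that $X$ is completely $K$-spectral for some $K$ exactly when $T$ is similar to an operator for which one can take $K=1$, that is, to an operator with a normal rational dilation whose spectrum lies in $\partial X$.

Von Neumann's inequality derives such an estimate for the disc from $I-T^*T\ge0$. Agler's hereditary calculus \cite{Ag} attaches an inequality of this kind to every real-valued polynomial $\rho(z)=\sum c_{mn}z^m\bar z^n$. Put
\[
X=\{z\in\C:\rho(z)\ge0\},\qquad \rho(T^*,T)=\sum c_{mn}T^{*n}T^m ,
\]
and let $\BC_\rho$ be the class of operators with $\sigma(T)\subset X$ and $\rho(T^*,T)\ge0$. The basic question is for which $\rho$ a von Neumann inequality on $X$ holds in $\BC_\rho$. Bello and Yakubovich answered it for two families of radial polynomials.

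\begin{thmA}[\cite{BY19,BY21}]
Let $\rho(z)=\alpha(|z|^2)$ and $\rho(T^*,T)\ge0$.
\begin{enumerate}[\rm(a)]
\item If $\alpha>0$ on $[0,1)$, $\alpha$ has a simple zero at $1$, and $T$ has spectral radius at most $1$, then $T$ is similar to a contraction.
\item If $\alpha(t)=(1-t)(t-s^2)$ with $0<s<1$ and $T$ is invertible, then the annulus $s\le|z|\le1$ is completely $\sqrt2$-spectral for $T$.
\end{enumerate}
\end{thmA}

We answer the question for all $\rho$. Call a zero $p$ of a smooth real function $\rho$ \emph{degenerate} if
\[
\nabla\rho(p)=0\quad\text{and}\quad\Delta\rho(p)\ge0 .
\]
For a polynomial, this says that the $2\times2$ Jordan block with eigenvalue $p$ belongs to $\BC_\rho$. Such a block at a boundary point rules out any von Neumann inequality. Our main result is that there is no other obstruction.

\begin{theorem}\label{thm:main}
Let $\rho$ be a real polynomial and $X=\{\rho\ge0\}$. The following statements are equivalent.
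\begin{enumerate}[\rm(i)]
\item $X$ is completely $K$-spectral for every $T\in\BC_\rho$, with $K$ depending only on $\rho$ and on a bound for $\norm T$.
\item For every $2\times2$ matrix $T\in\BC_\rho$, the set $X$ is $K$-spectral for some $K$.
\item No point of $\partial X$ is a degenerate zero of $\rho$.
\end{enumerate}
\end{theorem}

The dependence on $\norm T$ cannot be removed: for $\rho=1-|z|^4$ the class contains all $T$ with $T^2=0$. We do not seek sharp values of $K$.

Theorem~\ref{thm:main} comes from a local statement, which also has a converse.

\begin{theorem}\label{thm:local}
Let $\rho$ be a real polynomial, $X=\{\rho\ge0\}$ and $\sigma(T)\subset X$.
\begin{enumerate}[\rm(a)]
\item If $T\in\BC_\rho$ and $\sigma(T)\cap\partial X$ contains no degenerate zero of $\rho$, then $X$ is completely $K$-spectral for $T$ for some $K$.
\item If $\sigma(T)$ contains no degenerate zero of $\rho$, then $X$ is completely $K$-spectral for $T$ for some $K$ if and only if there is a positive invertible operator $G$ with
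\[
\sum c_{mn}T^{*n}GT^m\ge0,
\]
that is, if and only if $T$ is similar to an operator in $\BC_\rho$.
\end{enumerate}
\end{theorem}

Part (b) replaces the estimates for all matrix-valued rational functions by one Lyapunov inequality. For $\rho=1-|z|^2$ it is Paulsen's criterion for similarity to a contraction.

We now comment on earlier work. The models of Agler \cite{Ag}, M\"uller \cite{Mu}, Olofsson \cite{Ol} and Ambrozie, Engli\v s and M\"uller \cite{AEM} require the reciprocal of the polarization of $\rho$ to be a positive kernel. For a general $\rho$ this reciprocal is not positive and has poles in $X\times X$. The paper \cite{BY19} avoids the requirement in the disc by changing the norm, and we borrow that idea. The constant in Theorem~A(b) was also found, and shown to be sharp, by Tsikalas \cite{Ts}. Other criteria for $K$-spectral sets start from different hypotheses: spectral discs \cite{BBC}, contractivity of finitely many functions of $T$ \cite{DEY}, or numerical range and double-layer conditions. The last direction includes the solution of Crouzeix's conjecture and the sharp complete bounds that followed it; see \cite{LS,PT} and the references there. We use none of these criteria.

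Two steps of the proof have antecedents in complex analysis. Theorem~\ref{thm:emb} is a one-dimensional version, with singular boundary allowed, of Lempert's embedding of real-analytic strictly pseudoconvex domains into the ball of $\ell^2$ \cite{Le82,Le90}. We include a proof. Proposition~\ref{prop:hardy} identifies the Drury--Arveson space on a curve with a weighted Hardy space. For a fixed curve transversal to the sphere, results of this type are in \cite{APV,ARS,KMS}. We need constants that stay bounded as transversality is lost, and this is what handles singular boundary points.

Section~\ref{sec:kernels} contains the tools for changing the norm. Section~\ref{sec:emb} constructs the embedding, and Section~\ref{sec:space} studies the resulting model space. Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:cons} gives some consequences.

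\section{Kernels and changes of norm}\label{sec:kernels}

A \emph{kernel} on an open set $U\subset\C$ is a function $a(z,w)$ on $U\times U$, holomorphic in $z$ and in $\bar w$. It is Hermitian if $a(w,z)=\overline{a(z,w)}$. We abbreviate $a(z,z)$ to $a(z)$, and identify a polynomial in $z,\bar z$ with its polarization. We write $a\succeq b$ if $a-b$ is positive semidefinite. If a cycle $\Gamma$ surrounds $\sigma(T)$ in $U$, put
\[
a[T](G)=\frac1{4\pi^2}\int_\Gamma\int_\Gamma a(z,w)\big((w-T)^{-1}\big)^*G\,(z-T)^{-1}\,dz\,d\bar w,
\qquad a[T]=a[T](I).
\]
The kernel $f(z)\overline{g(w)}$ gives $g(T)^*Gf(T)$, so $\rho[T]=\rho(T^*,T)$. We use the following standard facts. First, $(ab)[T](G)=a[T]\big(b[T](G)\big)$. Second, $a[T](G)\ge0$ if $a\succeq0$ and $G\ge0$. Third, for positive invertible $G$,
\[
a[G^{1/2}TG^{-1/2}]=G^{-1/2}a[T](G)G^{-1/2}.
\]

For a bounded open set $U$, let $\cA_N$ be the Bergman space $A^2(U)$ with the norm of $L^2(U,e^{-N|z|^2}dA)$, and let $P_N$ be its reproducing kernel. The kernel of an operator $B$ on $\cA_N$ is $\ip{BP_N(\cdot,w)}{P_N(\cdot,z)}$. It is positive semidefinite exactly when $B\ge0$. We denote by $\mathsf T_u$ the Toeplitz operator on $\cA_N$ with symbol $u$.

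\begin{lemma}\label{lem:toep}
If $a$ is a Hermitian kernel near $\overline U$, then $aP_N$ is the kernel of a self-adjoint operator $B$ with $\norm{B-\mathsf T_{a(z)}}\le C/N$, where $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Cauchy's formula expresses $a$ as an integral of kernels $f(z)\overline{g(w)}$, with $f,g,f',g'$ uniformly bounded on $U$. For such a kernel take $B=\mathsf T_f\mathsf T_{\bar g}$. Then $\mathsf T_{f\bar g}-B=\mathsf H_{\bar f}^*\mathsf H_{\bar g}$, where $\mathsf H$ denotes Hankel operators. Since $\mathsf H_{\bar g}u$ is the minimal solution of $\db v=\overline{g'}u$, H\"ormander's estimate \cite[Lemma~4.4.1]{Ho} gives $\norm{\mathsf H_{\bar g}}^2\le 2N^{-1}\sup_U|g'|^2$. The same holds for $f$.
\end{proof}

The next lemma is in the tradition of Quillen \cite{Qu} and Catlin and D'Angelo \cite{CD}. A radial version is \cite[Lemma~1.2]{BY19}.

\begin{lemma}\label{lem:quillen}
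Let $a_1,\dots,a_n$ be Hermitian kernels near a compact set $Y$, with $a_j(z)>0$ for $z\in Y$. There is a kernel $P$ near $Y$ such that $P\succeq1$ and $a_jP\succeq1$ for all $j$.
\end{lemma}

\begin{proof}
Take a small neighbourhood $U$ of $Y$ on which $a_j(z)\ge2c>0$. For large $N$, Lemma~\ref{lem:toep} gives $a_jP_N\succeq cP_N$. Since $1\in\cA_N$, a large multiple of $P_N$ works.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $g$ be a Hermitian kernel near $\overline U$ with $g(z)>0$ on $\partial U$, and let $\mathcal R$ be a dense subspace of $A^2(U)$. There are $C>0$, $N$, and a finite sum $\Theta(z,w)=\sum f_j(z)\overline{f_j(w)}$ with $f_j\in\mathcal R$, such that
\[
CgP_N+\Theta\succeq P_N .
\]
\end{lemma}

\begin{proof}
Choose $C$ so that $Cg>3$ on $\partial U$. A Toeplitz operator whose bounded symbol has compact support in $U$ is compact. Hence, for large $N$, the operator with kernel $CgP_N$ is at least $2I-B$, with $B$ positive and compact. Approximate $B$ within $1$ by a positive finite rank operator with range in $\mathcal R$, and let $\Theta$ be its kernel.
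\end{proof}

\section{An embedding into the ball}\label{sec:emb}

Call a nonempty compact set $X$ \emph{admissible} if, near $\partial X$, it equals $\{\varrho\ge0\}$ for a real-analytic function $\varrho$ without degenerate zeros. We call $\varrho$ a \emph{defining function}. A zero at an interior point would be a local minimum, hence degenerate, so $\varrho$ vanishes exactly on $\partial X$. Degeneracy is unaffected by conformal maps and by positive smooth factors.

\begin{theorem}\label{thm:emb}
Let $X$ be admissible, with defining function $\varrho$. There are bounded neighbourhoods $V\Subset U$ of $X$ and a holomorphic map $\phi\colon U\to\ell^2$ such that the kernel
\[
q(z,w)=1-\ip{\phi(z)}{\phi(w)}
\]
has the following properties.
\begin{enumerate}[\rm(a)]
\item Near $\partial X$, $q(z)$ is $\varrho(z)$ times a positive real-analytic function. Moreover, $q>0$ on $\intr X$ and $q<0$ on $\overline V\setminus X$.
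\item The functions $\ip{\phi(\cdot)}e$, $e\in\ell^2$, include $1$ and $z$, and are dense in $A^2(V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: notation.} Put $Z=\partial X$ and $r_0=-\varrho+M\varrho^2$. On $Z$ we have $\Delta r_0=-\Delta\varrho+2M|\nabla\varrho|^2$, which is positive for large $M$. Take a regularized maximum of $r_0$ and $-c_1+c_2|z|^2$, with $0<c_2\ll c_1\ll1$, and extend it to the rest of $X$ by the second function. This gives a smooth $r$ on a neighbourhood of $X$ with
\[
\Delta r>0,\qquad X=\{r\le0\},\qquad \intr X=\{r<0\},\qquad r=r_0\text{ near }Z.
\]
After shrinking that neighbourhood, the sets $U_t=\{r<t\}$, $0<t\le t_0$, are relatively compact in it and decrease to $X$.

If $t<t_0$ is a regular value, then $\cO(U_{t_0})$ is dense in $A^2(U_t)$. Indeed, functions holomorphic near $\overline{U_t}$ are dense because the boundary is smooth. By the maximum principle no component of $\C\setminus\overline{U_t}$ lies in $U_{t_0}$, so Runge's theorem applies.

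Fix a small $\eta>0$ such that, for every $p\in Z$, the disc $D(p,4\eta)$ lies in $U_{t_0}$ and $r$ polarizes to a kernel $r(z,w)$ on it. For four points of this disc,
\begin{equation}\label{eq:four}
r(z,\mu)+r(\la,w)-r(\la,\mu)-r(z,w)=-\Lambda(z,w,\la,\mu)\,(\la-z)\overline{(\mu-w)},
\end{equation}
where $\Lambda$ is an average of $r_{z\bar w}$. For small $\eta$, $\Lambda$ is bounded and $\Re\Lambda\ge c>0$. In particular,
\begin{equation}\label{eq:cs}
2\Re r(z,w)\le r(z)+r(w)-c|z-w|^2 .
\end{equation}
Let $\Sigma_t$ be the set of $(z,w)\in U_t\times U_t$ such that $z,w$ lie in one of these discs and $r(z,w)=0$. On $\Sigma_t$, \eqref{eq:cs} gives $c|z-w|^2<2t$ and $|r(z)|<t$. So, given $\tau>0$, the sets $D(p,\tau)^2$, $p\in Z$, cover $\Sigma_t$ when $t$ is small. In particular, $\Sigma_t$ is then closed in $U_t\times U_t$.

With coordinates $(z,\bar w)$, the product $U_t\times U_t$ is a Stein manifold. Let $\cI$ be the coherent ideal sheaf on it that is generated by $r(z,w)$ near $\Sigma_t$ and by $1$ elsewhere. Write $a\equiv b$ if $a-b$ is a section of $\cI$.

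\emph{Step 2: approximation by positive kernels.} Let $Z_\eta$ be the closed $\eta$-neighbourhood of $Z$. We claim that some $t_1\in(0,t_0)$ has the following property. If $m$ is a Hermitian kernel on $U_{t_0}$ with $m(\la)>0$ on $Z_\eta$, then on $U_{t_1}$
\begin{equation}\label{eq:approx}
m\equiv h_n+e_n,\qquad h_n\succeq0,\qquad e_n\text{ Hermitian},\qquad e_n\to0\text{ locally uniformly}.
\end{equation}

Let $\chi$ be a smooth cut-off supported in $D(0,2\eta)$ and equal to $1$ on $D(0,\eta)$. For $\la\in Z_\eta$ put
\[
E_\la(z)=\chi(z-\la)\exp\big(nr(z,\la)-nr(\la)/2\big).
\]
On $U_t$, \eqref{eq:cs} gives $|E_\la(z)|\le e^{n(t-c|z-\la|^2)/2}$ and $\db E_\la=O(e^{n(t-c\eta^2)/2})$. Subtracting the Cauchy transform of $1_{U_t}\db E_\la$, we get $f_\la\in\cO(U_t)$ with $f_\la-E_\la=O(e^{n(t-c\eta^2)/2})$. Define
\[
h_n(z,w)=\frac n\pi\int_{Z_\eta}f_\la(z)\overline{f_\la(w)}\,(m\,r_{z\bar w})(\la,\la)\,dA(\la)\ \succeq\ 0 .
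\]

Let $p\in Z$, $\tau\le\eta/4$, $t<c\eta^2/32$ and $z,w\in D(p,\tau)\cap U_t$. Replacing $f_\la$ by $E_\la$ and dropping the region $|\la-p|\ge\eta/2$ cause exponentially small errors. By \eqref{eq:four}, $h_n=e^{nr}s_n+o(1)$ uniformly, where
\[
s_n(z,w)=\frac n\pi\int_{D(p,\eta/2)}e^{-n\Lambda(z,w,\la,\la)(\la-z)\overline{(\la-w)}}\,(m\,r_{z\bar w})(\la,\la)\,dA(\la).
\]
This is the integral of a holomorphic $2$-form in $(\la,\bar\mu)$ over the disc $(\la,\mu)=(p+\zeta,p+\zeta)$, $|\zeta|<\eta/2$. Translate the disc to $(z+\zeta,w+\zeta)$. On the surface swept by its boundary, the real part of the exponent is at most $-n(c\eta^2/4-C\tau)$. Fix $\tau$, independently of $m$, so that this is negative. By Stokes' theorem,
\[
s_n(z,w)=\frac n\pi\int_{|\zeta|<\eta/2}e^{-n\Lambda(z,w,z+\zeta,w+\zeta)|\zeta|^2}(m\,r_{z\bar w})(z+\zeta,w+\zeta)\,dA(\zeta)+o(1).
\]
Since $\Lambda(z,w,z,w)=r_{z\bar w}(z,w)$, we get $s_n\to m$ uniformly on $D(p,\tau)^2$.

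Now fix $t_1<\min(t_0,c\eta^2/32)$ so that the sets $D(p,\tau)^2$ cover $\Sigma_{t_1}$. Since $e^{nr}\equiv1$ locally, the class of $m-h_n$ tends to zero in the Fr\'echet space of sections of $\cO/\cI$. By Cartan's Theorem~B, the kernels on $U_{t_1}$ map onto this space (see \cite[Chapter~VIII]{GR}). The open mapping theorem gives $e_n\to0$ with $e_n\equiv m-h_n$. Taking Hermitian parts proves \eqref{eq:approx}.

\emph{Step 3: removing the error.} Put $U=U_t$ for a regular value $t<t_1$. The points $(z,z)$, $z\in\partial U$, are not in $\Sigma_{t_1}$. By Cartan's Theorem~A, finitely many sections $g_j$ of $\cI$ have no common zero among them. Then $g(z,w)=\sum g_j(z,w)\overline{g_j(w,z)}$ is Hermitian, $g\equiv0$, and $g(z)>0$ on $\partial U$.

Apply Lemma~\ref{lem:finite} with $\mathcal R=\cO(U_{t_0})$. Then apply \eqref{eq:approx} to $m=1-\kappa\Theta$, with $\kappa>0$ small, and put
\[
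h=h_n+e_n+\kappa(CgP_N+\Theta)\ \equiv\ 1\quad\text{on }U.
\]
The $e_n$ are kernels of operators on $\cA_N$ whose Hilbert--Schmidt norms tend to zero. Hence $h\succeq\kappa P_N/2$ for large $n$. Write $h(z,w)=\ip{\phi(z)}{\phi(w)}$. Every function in $A^2(U)$ then has the form $\ip\phi e$. This gives (b) for $V=U_{t'}$, where $t'<t$ is any regular value.

We have $\Delta h=4\norm{\phi'}^2>0$, and $h=1+ur$ near $Z$ with $u$ real-analytic. So $h<1$ on $\intr X$. If $p\in Z$ and $\nabla r(p)\ne0$, Hopf's lemma gives $u(p)>0$. If $\nabla r(p)=0$, then $\Delta h(p)=u(p)\Delta r(p)$, and again $u(p)>0$. Thus (a) holds for small $t'$.
\end{proof}

We record the identity
\begin{equation}\label{eq:re}
2\Re q(z,w)=q(z)+q(w)+\norm{\phi(z)-\phi(w)}^2 .
\end{equation}
By (b), $\norm\phi$ and $\norm{\phi'}$ are bounded below and $\norm{\phi(z)-\phi(w)}\ge c|z-w|$. In particular, the only zeros of $q(z,w)$ in $X\times X$ are the points $(p,p)$, $p\in\partial X$.

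\section{The model space and its multipliers}\label{sec:space}

In this section $X$ is admissible and $U,V,\phi,q$ are as in Theorem~\ref{thm:emb}. For $G\ge0$ and $x=(x_i)\in H^n$, put $\norm x_G^2=\sum\ip{Gx_i}{x_i}$.

\begin{theorem}\label{thm:q}
There is a constant $K_0$ with the following property. If $\sigma(T)\subset X$, $G\ge0$ and $q[T](G)\ge0$, then
\[
\norm{F(T)x}_G\le K_0\norm F_X\norm x_G
\]
for every matrix function $F$ holomorphic near $X$.
\end{theorem}

Fix $\eps_0>0$ with $q<-\eps_0$ on $\partial V$. Let $\eps\in(0,\eps_0)$ be such that $-\eps$ is a regular value of $q$, and put
\[
\phi_\eps=\frac{\phi}{\sqrt{1+\eps}},\qquad q_\eps=\frac{q+\eps}{1+\eps},\qquad \Omega=\{z\in V:q_\eps(z)>0\},\qquad k=\frac1{q_\eps}.
\]
The smoothly bounded sets $\Omega$ decrease to $X$ as $\eps\to0$. Let $\cH$ be the Hilbert space on $\Omega$ with reproducing kernel $k$. Composition with $\phi_\eps$ is a contraction into $\cH$ from the Drury--Arveson space, whose kernel on the ball of $\ell^2$ is $K_a(\zeta)=(1-\ip\zeta a)^{-1}$. \emph{All constants below, including those implied by $\lesssim$, are independent of $\eps$.}

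\begin{lemma}\label{lem:row}
For some $N$ independent of $\eps$, an orthonormal basis $(f_n)$ of the space $\cA_N$ on $V$ satisfies $\norm{\sum f_ng_n}_\cH^2\lesssim\sum\norm{g_n}_\cH^2$ for all $g_n\in\cH$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:finite} on $V$, with $g=-(q+\eps_0)$ and $\mathcal R=\{\ip\phi e:e\in\ell^2\}$. Then $\Theta\preceq C'(1-q)$ for some $C'$, so
\[
C'(1+\eps_0)-P_N\succeq(q+\eps_0)(C'+CP_N)\succeq(q+\eps)(C'+CP_N).
\]
Multiplying by $k$ gives $\big(C'(1+\eps_0)-P_N\big)k\succeq0$. This says that the row $(f_n)$ is a multiplier of norm at most $\sqrt{C'(1+\eps_0)}$.
\end{proof}

From here through Proposition~\ref{prop:hardy} we write $\phi$ and $q$ for $\phi_\eps$ and $q_\eps$. We also put $s=z-\la$ and $q_1=\partial q$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
q(z,\la)=q(\la)+q_1(\la)s+\alpha(z,\la)s^2,\qquad
\db_\la q(z,\la)=\overline{q_1(\la)}+\beta(z,\la)s .
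\end{equation}
Here $\alpha$, $\db_\la\alpha$ and $\beta$ are holomorphic in $z$ and uniformly bounded on $V\times V$.

\begin{lemma}\label{lem:schur}
The integral operator with kernel $1/|q(z,\la)|$ is bounded on $L^2(\Omega)$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Put $\delta=|\nabla q|+\sqrt q$ on $\Omega$. By \eqref{eq:re}, $|q(z,\la)|\gtrsim q(\la)+|s|^2$. By \eqref{eq:taylor} it follows that $|q_1(\la)s|\lesssim|q(z,\la)|$. Using symmetry and Taylor's formula once more, we get
\begin{equation}\label{eq:geom}
|q(z,\la)|\gtrsim|s|\big(\delta(z)+|s|\big),\qquad \delta(z)\lesssim\delta(\la)+|s|.
\end{equation}

Next we show that
\begin{equation}\label{eq:growth}
\int_{\Omega\cap D(z,R)}\frac{dA}{\delta}\lesssim R\qquad(R>0).
\end{equation}
Since $\Delta q=-4\norm{\phi'}^2$, finitely many fixed squares cover $\overline V$, on each of which $q_{xx}\le-c$ or $q_{yy}\le-c$. Suppose the latter. On a vertical segment of the square, the set $\{q>0\}$ is an interval with some endpoints $y_-,y_+$, and there $q\ge\frac c2(y-y_-)(y_+-y)$. Hence $\int dy/\sqrt q\le\pi\sqrt{2/c}$. Integration in $x$ gives \eqref{eq:growth}.

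By Schur's test it suffices to prove
\[
\int_\Omega\frac{dA(\la)}{\delta(\la)\,|q(z,\la)|}\lesssim\frac1{\delta(z)} .
\]
For small fixed $c_0$, on the disc $|s|\le c_0\delta(z)$ the integrand is $\lesssim\delta(z)^{-2}|s|^{-1}$ by \eqref{eq:geom}. Outside the disc it is $\lesssim\delta(\la)^{-1}|s|^{-2}$, and we apply \eqref{eq:growth} on dyadic annuli.
\end{proof}

\begin{lemma}\label{lem:synth}
Let $a(z,\la)$ be holomorphic in $z\in V$, measurable in $\la\in\Omega$, and bounded by $1$. Let $e(z,\la)$ be one of $k(z,\la)$, $q(\la)k(z,\la)^2$ and $s^2k(z,\la)^2$. Then
\[
\Big\lVert\int_\Omega g(\la)\,a(\cdot,\la)\,e(\cdot,\la)\,dA(\la)\Big\rVert_\cH\lesssim\norm g_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
We may assume that $g$ has compact support in $\Omega$. Choose a vector $e_1$ of bounded norm with $z=\ip{\phi(z)}{e_1}$, and write $e_1=v_\la+\overline{c_\la}\,\phi(\la)$ with $v_\la\perp\phi(\la)$. Both $v_\la$ and $c_\la$ are bounded, and $s=\ip{\phi(z)}{v_\la}+c_\la\big(q(\la)-q(z,\la)\big)$. Therefore
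\[
s^2k^2=\ip{\phi(z)}{v_\la}^2k^2+c_\la\big(s+\ip{\phi(z)}{v_\la}\big)\big(q(\la)k^2-k\big).
\]
So we may replace the third choice of $e$ by $\ip{\phi(z)}{v_\la}^2k^2$.

Expand $a(z,\la)=\sum a_n(\la)f_n(z)$ in the basis of Lemma~\ref{lem:row}. Since $\sum|a_n(\la)|^2\lesssim1$, that lemma reduces the claim to the case $a=1$.

Now write $\xi=\phi(\la)$ and $v=v_\la$. The three functions are the compositions with $\phi$ of
\[
K_\xi,\qquad(1-\norm\xi^2)K_\xi^2,\qquad\ip\cdot v^2K_\xi^2 .
\]
Let $\xi',v'$ correspond to a second point $\la'$, and put $x=\ip{\xi'}\xi$, so that $1-x=q(\la',\la)$. By Lemma~\ref{lem:schur}, it is enough to show that, within each family, the Drury--Arveson inner product of the two members is $O(1/|1-x|)$.

This is clear for the first family. For the second, use $\ip{K_\xi^2}{K_{\xi'}^2}=(1+x)/(1-x)^3$ and \eqref{eq:re}. For the third, note that
\[
\ip\cdot v^2K_\xi^2=\int_0^1t\;\db_\sigma^2K_{t\xi+\sigma v}\big|_{\sigma=0}\,dt .
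\]
The inner product is thus the integral, against $tt'\,dt\,dt'$, of
\begin{equation}\label{eq:der}
\db_\sigma^2\partial_\tau^2\big(1-\ip{t'\xi'+\tau v'}{t\xi+\sigma v}\big)^{-1}\Big|_{\sigma=\tau=0}.
\end{equation}
Put $d=|1-tt'x|$. Then $d\gtrsim|1-x|+(1-t)+(1-t')$. By orthogonality and \eqref{eq:re},
\[
|\ip{\xi'}v|+|\ip{v'}\xi|\lesssim\norm{\xi-\xi'}\lesssim\sqrt d .
\]
So the function differentiated in \eqref{eq:der} is holomorphic in $(\bar\sigma,\tau)$ and $O(1/d)$ for $|\sigma|,|\tau|\le c\sqrt d$. Cauchy's estimates bound \eqref{eq:der} by $O(d^{-3})$. Integrating in $t$ and $t'$ gives $O(1/|1-x|)$.
\end{proof}

\begin{proposition}\label{prop:hardy}
Let $d\mu=-\frac1{2\pi i}q_1(\la)\,d\la=\frac1{4\pi}|\nabla q|\,|d\la|$ on $\partial\Omega$. Every $f$ holomorphic near $\overline\Omega$ belongs to $\cH$, and $\norm f_\cH\lesssim\norm f_{L^2(\mu)}$. The reverse estimate holds for finite linear combinations of the functions $k(\cdot,w)$, $w\in\Omega$.
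\end{proposition}

\begin{proof}
Put $\cK f(z)=\int k(z,\la)f(\la)\,d\mu(\la)$. For $\la\in\partial\Omega$, \eqref{eq:taylor} gives $1/(\la-z)=-(q_1+\alpha s)k$. By the formulas of Cauchy and Stokes,
\[
\cK f(z)-f(z)=\frac1\pi\int_\Omega f(\la)\,\db_\la(\alpha sk)\,dA(\la),\qquad z\in\Omega .
\]
We have
\[
\db_\la(\alpha sk)=(\db_\la\alpha)sk-\alpha\beta s^2k^2-\alpha\,\overline{q_1}\,sk^2 .
\]
Write $\overline{q_1}=\theta q_1$ with $|\theta(\la)|=1$. By \eqref{eq:taylor}, $\overline{q_1}\,sk^2=\theta\big(k-q(\la)k^2-\alpha s^2k^2\big)$. So every term is covered by Lemma~\ref{lem:synth}, and
\begin{equation}\label{eq:key}
\norm{\cK f-f}_\cH\lesssim\norm f_{L^2(\Omega)} .
\end{equation}

The right-hand side of \eqref{eq:key} is controlled by either of the two norms in the statement. Lemma~\ref{lem:synth} with $e=k$ and duality give $\norm f_{L^2(\Omega)}\lesssim\norm f_\cH$ for $f\in\cH$. Green's formula gives
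\[
\norm f_{L^2(\mu)}^2=\frac1\pi\int_\Omega\big(q|f'|^2+\norm{\phi'}^2|f|^2\big)\,dA\gtrsim\norm f^2_{L^2(\Omega)} .
\]

Let $f=\sum c_jk(\cdot,w_j)$. It is holomorphic near $\overline\Omega$ by \eqref{eq:re}, and $\cK f\in\cH$ by \eqref{eq:key}. Hence
\[
\norm f_{L^2(\mu)}^2=\sum\overline{c_j}\,\cK f(w_j)=\ip{\cK f}f_\cH\lesssim\norm f_\cH^2 .
\]
Passing to boundary values therefore extends to a bounded operator from $\cH$ to $L^2(\mu)$. Its adjoint is $\cK$, so $\norm{\cK f}_\cH\lesssim\norm f_{L^2(\mu)}$. Together with \eqref{eq:key}, this proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Take $\eps$ so small that $F$ is holomorphic near $\overline\Omega$. Apply Proposition~\ref{prop:hardy} to the entries of $F^{\mathsf t}f$, where $F^{\mathsf t}$ is the transpose and $f$ is a column of linear combinations of kernel functions. It shows that $F^{\mathsf t}$ is a multiplier of $\cH$ of norm at most $M=K_0\norm F_\Omega$, with $K_0$ independent of $\eps$ and of the matrix size. Equivalently,
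\[
M^2I-F(w)^*F(z)=q_\eps(z,w)\,L(w)^*L(z)
\]
for an operator-valued holomorphic function $L$ on $\Omega$. Since $\sigma(T)\subset\Omega$ and $q_\eps[T](G)\ge0$, we get
\[
M^2(I\otimes G)-F(T)^*(I\otimes G)F(T)=L(T)^*\big(I\otimes q_\eps[T](G)\big)L(T)\ge0 .
\]
Let $\eps\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first allow the kernel $q$ to be multiplied by a factor, which may vanish in the interior.

\begin{proposition}\label{prop:factor}
Let $X$ be admissible, let $q$ be as in Theorem~\ref{thm:emb}, and let $Y=\sigma(T)\subset X$. Let $b$ be a Hermitian kernel near $Y$ with $b\ge0$ on $Y$ and $b>0$ on $Y\cap\partial X$. If $(bq)[T]\ge0$, then $X$ is completely $K$-spectral for $T$ for some $K$.
\end{proposition}

\begin{proof}
For a kernel $P\succeq1$ near $Y$, put $G=(bP)[T]$ and $Q=P[T]\ge I$. Then
\[
q[T](G)=P[T]\big((bq)[T]\big)\ge0 .
\]
If $b>0$ on $Y$, Lemma~\ref{lem:quillen} lets us arrange $G\ge I$, and Theorem~\ref{thm:q} finishes the proof. So assume that the compact set $Y_0=\{z\in Y:b(z)=0\}\subset\intr X$ is not empty.

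\emph{Step 1: a separating function.} There is a rational $g$, with poles off $X$, such that $|g|<1$ on $Y_0$ and $|g|>1$ on $\partial X$. This is the classical lemniscate construction. With $r$ as in Section~\ref{sec:emb}, take a smoothly bounded set $W=\{r<-t\}\supset Y_0$, $t>0$. By the maximum principle, each component of the complement of $\overline W$ in the sphere contains a point outside $X$. Choose such points $\infty,w_1,\dots,w_l$. The sum of the corresponding Green functions, extended by zero, is
\[
\int\log|z-\la|\,d\nu(\la)-\sum_j\log|z-w_j|+\text{const},
\]
where $\nu$ is a positive measure on $\partial W$. It vanishes on $Y_0$ and is positive on $\partial X$. Approximating $\nu$ by point masses of size $1/j$, we obtain rational $g_j$ such that $j^{-1}\log|g_j|$ converges to this function uniformly on $Y_0\cup\partial X$. A suitable multiple of some $g_j$ is the required $g$.

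\emph{Step 2: division by $g^n$.} Let $X_t$ be the closed $t$-neighbourhood of $X$, with $t$ small. For a matrix function $F$ holomorphic near $X_t$, let $\Pi$ be the sum of the principal parts of $F/g^n$ at the zeros of $g$ in $X$. Then
\[
F=g^n\Pi+g^nF_1
\]
with $F_1$ holomorphic near $X_t$. Outside $\intr X$, the function $\Pi$ is the Cauchy integral of $F/g^n$ over a fixed cycle in $\intr X$ on which $|g|>1$. Also $|g|>1$ on $\partial X_t$. By the maximum principle,
\[
\norm{F_1}_{X_t}\le C_1\norm F_{X_t},
\]
with $C_1$ independent of $n$, $t$ and the matrix size. For fixed $n$, the function $g^n\Pi$ is a combination of finitely many fixed rational functions with poles off $X$, with matrix coefficients of norm $O(\norm F_X)$.

\emph{Step 3: the choice of $P$.} Put $\gamma=1/(2C_1)$ and $h=1-q\succeq0$. Fix $n$ with $|g|^n<\gamma$ and $h^n<1/2$ on $Y_0$. For large $M$, the kernels
\[
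Mb-2h^n+1\qquad\text{and}\qquad Mb-g(z)^n\overline{g(w)}^{\,n}+\gamma^2
\]
are positive on the diagonal over $Y$. Choose $P$ for these two kernels by Lemma~\ref{lem:quillen}.

The map $\Phi=h[T](\cdot)$ preserves positivity, and $\Phi(G)\le G$. The first kernel gives $2\Phi^n(Q)\le Q+MG$. Hence the positive operators $Q_j=\Phi^{nj}(Q)$ satisfy $2Q_{j+1}\le Q_j+MG$. It follows that $0\le\limsup\ip{Q_jx}x\le M\ip{Gx}x$, so $G\ge0$ and Theorem~\ref{thm:q} applies. The second kernel gives
\begin{equation}\label{eq:LY}
\norm{g^n(T)y}_Q\le\sqrt M\,\norm y_G+\gamma\norm y_Q .
\end{equation}

\emph{Step 4: conclusion.} Let $K(t)$ be the least constant such that $\norm{F(T)x}_Q\le K(t)\norm F_{X_t}\norm x_Q$ for all matrix functions holomorphic near $X_t$. It is finite by Cauchy's formula. Use Step~2, then \eqref{eq:LY} with $y=F_1(T)x$, and bound $\norm y_G$ by Theorem~\ref{thm:q}. This yields
\[
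K(t)\le C+\gamma C_1K(t)=C+K(t)/2,
\]
with $C$ independent of $t$. So $K(t)\le2C$. Let $t\to0$ and recall that $Q$ is invertible.
\end{proof}

The next two lemmas reduce the general case to admissible sets. The first uses Vitushkin's localization operator.

\begin{lemma}\label{lem:loc}
Let $X,X'$ be closed sets and $\sigma(T)\subset X$. Let $\psi\colon W\to W'$ be a conformal map of a neighbourhood of $\sigma(T)$, with $\psi(X\cap W)=X'\cap W'$. If $X'$ is completely $K'$-spectral for $\psi(T)$, then $X$ is completely $K$-spectral for $T$ for some $K$.
\end{lemma}

\begin{proof}
Put $S=\psi(T)$. Fix a cut-off $\chi\in C_c^\infty(W')$ equal to $1$ on a neighbourhood $W_1$ of $\sigma(S)$. Let $F$ be a rational matrix function with $\norm F_X<1$, and put $\tilde F=F\circ\psi^{-1}$. Take a neighbourhood $E\subset W'$ of $X'\cap\operatorname{supp}\chi$ on which $\norm{\tilde F}<1$, and define
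\[
R(z)=\frac1\pi\int_E\frac{\tilde F(\la)\,\db\chi(\la)}{z-\la}\,dA(\la).
\]
Then $R$ is bounded on $\C$ by a constant depending only on $\chi$, and is holomorphic on $W_1$. The function $\chi\tilde F-R$ is holomorphic near $X'\cup\{\infty\}$ and uniformly bounded there. Now $F(T)=(\chi\tilde F-R)(S)+R(S)$. The first term is bounded by hypothesis, and the second by Cauchy's formula in $W_1$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $X=\{\rho\ge0\}$, and let $Y\subset X$ be a nonempty compact set such that $Y\cap\partial X$ contains no degenerate zero of $\rho$. There are a conformal map $\psi$ of a neighbourhood $W$ of $Y$ and an admissible set $X'$, with defining function $\varrho$, such that $\psi(X\cap W)=X'\cap\psi(W)$ and, near $Y\cap\partial X$, the function $\varrho\circ\psi$ is $\rho$ times a positive real-analytic function.
\end{lemma}

\begin{proof}
Consider a nondegenerate zero at which $\nabla\rho=0$. After a rotation, $\rho_{yy}<0$ there, and Weierstrass preparation gives locally
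\[
\rho=u\cdot\big(a_0(x)-(y-a_1(x))^2\big),\qquad u>0 .
\]
So either the point is an isolated singular zero, or $a_0$ vanishes identically and $X$ is locally an analytic arc. We call the latter a double arc.

Choose a smoothly bounded compact neighbourhood $L$ of $Y$ such that $L\cap\partial X$ contains no degenerate zero. By Sard's theorem, we may assume that $\partial L$ avoids the isolated singular zeros and is transversal to $\partial X$. Modify $X\cap L$ away from $Y$ in two ways. Round off its corners on $\partial L$. Complete each component that is a double arc with endpoints to a smooth Jordan curve disjoint from the rest.

We obtain a compact set $X_1$ that agrees with $X$ near $Y$. Its boundary is the union of the following parts:
\begin{itemize}
\item a compact set $Z_0\supset Y\cap\partial X$, near which $X_1=X$ and $\rho$ has no degenerate zero;
\item finitely many disjoint smooth arcs or Jordan curves $\gamma_j$, which miss $Y$ and meet $Z_0$ only at their endpoints, where $\partial X_1$ is an analytic arc.
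\end{itemize}
Take an orientation preserving smooth diffeomorphism $\chi_j$ of a neighbourhood of $\gamma_j$ that maps $\partial X_1$ into the unit circle and is holomorphic near the endpoints of $\gamma_j$. Cutting off, we get a smooth compactly supported Beltrami coefficient that equals $\db\chi_j/\partial\chi_j$ near $\gamma_j$ and vanishes near $Y\cup Z_0$. Let $\psi$ be a quasiconformal diffeomorphism of $\C$ with this coefficient, and put $X'=\psi(X_1)$. Then $\psi$ is conformal near $Y\cup Z_0$, and $\omega_j=\chi_j\circ\psi^{-1}$ is conformal near $\psi(\gamma_j)$.

Thus $X'$ has local real-analytic defining functions without degenerate zeros. Near $\psi(Z_0)$ take $\rho\circ\psi^{-1}$. Near $\psi(\gamma_j)$ take $\pm(1-|\omega_j|^2)$, or $-(1-|\omega_j|^2)^2$ in the case of a double arc. On overlaps they differ by positive real-analytic factors.

It remains to find a single defining function. A partition of unity gives a smooth $\varrho_0$ that is a positive smooth multiple of each local one. The local functions generate a coherent real-analytic ideal sheaf near $\partial X'$. By the real-analytic Theorem~A \cite{Ca}, it has finitely many real global sections $c_l\varrho_0$ such that the smooth functions $c_l$ have no common zero on $\partial X'$. Take real polynomials $p_l$ uniformly close to $c_l$ on $\partial X'$, and put $\varrho=\sum p_lc_l\varrho_0$.
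\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Lemma~\ref{lem:close} with $Y=\sigma(T)$, and then Theorem~\ref{thm:emb} to $X'$. Put $S=\psi(T)$, $Y'=\psi(Y)$ and $\rho'(z,w)=\rho(\psi^{-1}(z),\psi^{-1}(w))$. Then $\rho'[S](G)=\rho[T](G)$ for all $G$.

The only zeros of $q$ in $Y'\times Y'$ are the points $(p,p)$ with $p\in Y'\cap\partial X'$. Near such a $p$, the function $\rho'(z)$ is $q(z)$ times a positive real-analytic function, and this identity polarizes. Hence $b=\rho'/q$ is a Hermitian kernel near $Y'$, with $b\ge0$ on $Y'$ and $b>0$ on $Y'\cap\partial X'$. Part (a) now follows from Proposition~\ref{prop:factor}, applied to $S$, and Lemma~\ref{lem:loc}.

In (b), sufficiency follows from (a). Conversely, let $X$ be completely $K$-spectral for $T$. By Lemma~\ref{lem:loc}, $X'$ is completely $K'$-spectral for $S$. By Paulsen's theorem, it is completely $1$-spectral for an operator similar to $S$. Any finite column of components of $\phi$ has norm at most $1$ on $X'$. Therefore $q[S](G_0)\ge0$ for some positive invertible $G_0$.

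Zeros of $\rho$ in $\intr X$ are degenerate, so now $b>0$ on all of $Y'$. Take $P$ for $b$ from Lemma~\ref{lem:quillen}, and put $G=P[S](G_0)\ge G_0$. Then
\[
\rho[T](G)=(bP)[S]\big(q[S](G_0)\big)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (iii). Theorem~\ref{thm:local}(a) gives a constant for each $T\in\BC_\rho$. To see that it is uniform, let $T_n\in\BC_\rho$ with $\norm{T_n}\le R$. For $\la\notin X$ and a unit vector $x$,
\[
0\le\ip{\rho[T_n]x}x\le\rho(\la)+C(\rho,R,\la)\norm{(T_n-\la)x}.
\]
Since $\rho(\la)<0$, the inverses $(T_n-\la)^{-1}$ are uniformly bounded. So $\bigoplus T_n\in\BC_\rho$, and its constant serves for all $T_n$. This proves (i). Clearly (i) implies (ii).

Finally, let $p\in\partial X$ be a degenerate zero, and put $J=pI+E$ with $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $\rho[J]=\frac14\Delta\rho(p)E^*E\ge0$, so $J\in\BC_\rho$. The semialgebraic set $\C\setminus X$ has finitely many components, so $p$ is in the closure of one of them, say $D$. Fix $\la_0\in D$ and let $\la\to p$ within $D$. The function
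\[
f_\la(z)=\Big(\frac{z-\la}{z-\la_0}\Big)^{1/2}
\]
has a holomorphic branch on the sphere minus an arc in $D$. The norms $\norm{f_\la}_X$ stay bounded, while $\norm{f_\la(J)}\ge|f_\la'(p)|\to\infty$. So (ii) fails.
\end{proof}

\section{Consequences}\label{sec:cons}

Theorem~\ref{thm:local}(b) and the theorems of Paulsen and Arveson give a dilation model for the class $\BC_\rho$.

\begin{corollary}
Suppose that $X=\{\rho\ge0\}$ is compact and $\rho$ has no degenerate zeros. An operator with spectrum in $X$ is similar to a member of $\BC_\rho$ if and only if it is similar to an operator with a normal $\partial X$-dilation. In particular, up to similarity, $\BC_\rho$ depends only on $X$.
\end{corollary}

For radial polynomials the criterion is a condition on multiplicities, since $\Delta\rho=4(\alpha'+t\alpha'')$ at $t=|z|^2$.

\begin{corollary}
Let $\rho(z)=\alpha(|z|^2)$ and $S=\{t\ge0:\alpha(t)\ge0\}$. The statements of Theorem~\ref{thm:main} hold if and only if every positive boundary point of $S$ is a zero of $\alpha$ of multiplicity at most two, and $\alpha'(0)\ne0$ in case $0$ is an isolated point of $S$.
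\end{corollary}

Theorem~\ref{thm:local}(a) and Lemma~\ref{lem:loc} also recover both parts of Theorem~A, apart from the value of the constant.

Sets without interior lead to a test for similarity to a normal operator.

\begin{corollary}
Let $p$ be a real polynomial with $\nabla p\ne0$ on $\Gamma=\{p=0\}$, and let $\sigma(T)\subset\Gamma$. Then $T$ is similar to a normal operator if and only if $(p^2)[T](G)\le0$ for some positive invertible $G$.
\end{corollary}

\begin{proof}
A normal $N$ with spectrum in $\Gamma$ has $(p^2)[N]=0$, which gives necessity. For sufficiency take $\rho=-p^2$. Then $X=\Gamma$ and $\Delta\rho=-2|\nabla p|^2<0$ on $\Gamma$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:loc}, the intersection $\Gamma_0$ of $\Gamma$ with a large closed disc is completely $K$-spectral for $T$. It has area zero, so rational functions are dense in $C(\Gamma_0)$ by the Hartogs--Rosenthal theorem. The functional calculus extends to a completely bounded representation of $C(\Gamma_0)$, which is similar to a $*$-representation.
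\end{proof}

\begin{example}
For $|c|<1$, let $\rho=\Re z^2-c|z|^2-|z|^4$. The set $X$ consists of two petals that meet at the origin, each with opening $\arccos c$. The origin is the only singular zero, and $\Delta\rho(0)=-4c$. So the inequality
\[
\Re T^2\ge c\,T^*T+T^{*2}T^2,\qquad\sigma(T)\subset X,
\]
forces $X$ to be completely $K$-spectral exactly when the corners are acute. Bernoulli's lemniscate, $c=0$, is the first case of failure. For $\rho=x^3-x^4-y^2$, the set $X$ has a cusp at the origin. There $\Delta\rho=-2$, so $X$ is completely $K$-spectral for every $T\in\BC_\rho$.
\end{example}

\end{document}
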